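# A necessary and sufficient condition for quasi-ergodicity of absorbed Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the quasi-ergodic measures of an absorbed Markov chain on a countably generated space. No topology, compactness, spectral gap, aperiodicity or quasi-stationary distribution is assumed. The criterion is positive recurrence of a Doob transform, together with slow variation of the normalised survival probability. It shows that a quasi-ergodic measure can exist when no quasi-stationary distribution does. If slow variation is replaced by regular variation, the conditioned time averages have a Beta limit law. For compact kernels, we obtain a bijection between quasi-ergodic measures and extreme quasi-stationary distributions.

## 1. Introduction

### Setting

Let $P$ be a sub-Markov kernel on a countably generated measurable space $E$. Let $(X_n)$ be the associated chain and $\tau$ its absorption time. Write

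$$\sigma_n(x)=\mathbb P_x(\tau>n)=P^n1(x),\qquad \mathbb P^n_x=\mathbb P_x(\,\cdot\mid\tau>n),$$

$$L_nf=\frac1n\sum_{k<n}f(X_k),\qquad G=\sum_{n\ge1}2^{-n}P^n.$$

All sets and functions are measurable. A *quasi-stationary distribution* (QSD) with rate $\lambda>0$ is a probability measure $\mu$ with $\mu P=\lambda\mu$.

Following [4], a probability measure $\eta$ is *quasi-ergodic* if $\sigma_n>0$ $\eta$-a.e. for all $n$ and, for every bounded $f$,

$$\mathbb E^n_x[L_nf]\to\eta(f)\quad\text{for }\eta\text{-a.e. }x. \tag{1}$$

A positive sequence $(a_n)$ is *regularly varying of index $\alpha$* if $a_{\lfloor cy\rfloor}/a_{\lfloor y\rfloor}\to c^\alpha$ as $y\to\infty$, for every $c>0$. This implies $a_{n+1}/a_n\to1$. If $\alpha=0$, the sequence is *slowly varying*.

### Previous results

Castro, Lamb, Olicón-Méndez and Rasmussen [4] take $E$ compact metric and put $Z=\bigcup_n\{\sigma_n=0\}$. They assume:

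- **(H1)** $P(x,\cdot)$ has a density with respect to a finite measure $\rho$, and this density is $L^1$-continuous in $x$.
- **(H2)** $\rho(E\setminus Z)>0$, and the chain is topologically irreducible on $E\setminus Z$.

They prove that there is a unique QSD. If the chain is also aperiodic, or $\rho(Z)=0$, they prove that there is a unique quasi-ergodic measure.

The most general related results I know are the following.

- Breyer and Roberts [2] prove the quasi-ergodic theorem for positive Harris $\lambda$-recurrent processes with a finite eigenmeasure.
- Castro, Goverse, Lamb and Rasmussen [3] remove compactness. They assume a QSD, an integrable eigenfunction, an irreducible transition density, and one of three boundedness conditions.
- Champagnat and Villemonais [5] treat periodic chains under an exponential convergence hypothesis in a weighted norm.
- Villemonais [12] extends the QSD theory of [4] to quasi-compact kernels, which may be reducible. Colonius and Rasmussen [7] compute quasi-ergodic limits of finite reducible chains.
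- Seneta and Vere-Jones [10] and Tweedie [11] characterise the existence of certain quasi-stationary limits of irreducible chains by $R$-positivity and a finiteness condition on the eigenmeasure.

All of these work with a finite eigenmeasure. We show that finiteness is not necessary for (1), and we find the exact condition.

### New results

Consider the following conditions on a probability measure $\eta$.

- **(A)** $\eta\ll G(x,\cdot)$ for $\eta$-a.e. $x$.
- **(B)** There are $\lambda>0$ and $h:E\to[0,\infty]$ such that $Ph\le\lambda h$ on $E$, $0<h<\infty$ $\eta$-a.e., and $\eta$ is invariant for the kernel $Qf=P(hf)/(\lambda h)$ on $\{0<h<\infty\}$.
- **(C)** With this $\lambda$, there is an integer $\ell\ge1$ such that $N\mapsto\lambda^{-\ell N}\sigma_{\ell N}(x)$ is slowly varying for $\eta$-a.e. $x$.

Conditions (A) and (B) express $R$-positive recurrence, with $R=1/\lambda$, of the class carrying $\eta$. The measure $h^{-1}\eta$ may be infinite. We write $d$ for the period of $Q$, and $\mathbb Q_x$ for the law and expectation of the $Q$-chain.

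Say that $P$ *has densities* if there are $k\ge1$ and a $\sigma$-finite measure $\rho$ with $P^k(x,\cdot)\ll\rho$ for all $x$. This holds under (H1), and whenever $E$ is countable.

**Theorem 1.** For every sub-Markov kernel $P$ and probability measure $\eta$, the following are equivalent.

1. $\eta$ is quasi-ergodic, with an exceptional set in (1) that does not depend on $f$.
2. $\eta$ is quasi-ergodic and satisfies (A).
3. $\eta$ satisfies (A), (B) and (C).

If $P$ has densities, these are also equivalent to quasi-ergodicity of $\eta$ alone. When they hold:

- **(a)** $\eta$ determines $\lambda$, and determines $h$ up to a constant factor and an $\eta$-null set. Condition (C) holds with $\ell=d$.
- **(b)** For $\eta$-a.e. $x$ and every $t\in(0,1)$, the total variation distance between the laws of $(X_0,\dots,X_{\lfloor tn\rfloor})$ under $\mathbb P^n_x$ and $\mathbb Q_x$ tends to $0$. For these $x$, we have $\mathbb E_x^n|L_nf-\eta(f)|\to0$ for all bounded $f$.
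- **(c)** If $\eta'$ is another such measure, with $\eta\ll\eta'G$ and $\eta'\ll\eta G$, then $\eta'=\eta$.

The classical situation is exactly the case where the slowly varying sequence is bounded.

**Theorem 2.** Assume (A) and (B). There is a QSD $\mu$ with rate $\lambda$ and $\eta\ll\mu$ if and only if $\lambda^{-n}\sigma_n(x)$ is bounded in $n$ for $\eta$-a.e. $x$. In that case (C) holds. However, there is an irreducible aperiodic chain on $\mathbb N_0$ with a quasi-ergodic measure and no QSD of any rate.

**Theorem 3.** Assume (A) and (B), and let $\alpha>0$. Suppose that for each $0\le r<d$ and $\eta$-a.e. $x$, the sequence $N\mapsto\lambda^{-dN}\sigma_{dN+r}(x)$ is regularly varying of index $\alpha$.

Then for each $\varepsilon>0$ there is a set $\Gamma$ with $\eta(\Gamma)>1-\varepsilon$ and the following property. For $\eta$-a.e. $x$ and every bounded $f$ vanishing off $\Gamma$, the law of $L_nf$ under $\mathbb P_x^n$ converges to that of $Y\eta(f)$, where $Y\sim\mathrm{Beta}(1,\alpha)$. In particular,

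$$\mathbb E^n_x[L_nf]\to\frac{\eta(f)}{1+\alpha}.$$

Call a QSD *extreme* if it is an extreme point of the convex set of QSDs with the same rate.

**Theorem 4.** Suppose some power of $P$ is compact on the space of bounded measurable functions. For each extreme QSD $\mu$, with rate $\lambda$, there is a unique $h\in L^1(\mu)$ with $Ph=\lambda h$ and $\mu(h)=1$. The map $\mu\mapsto h\mu$ is a bijection from the extreme QSDs onto the quasi-ergodic measures.

Both sets are nonempty if and only if the spectral radius of $P$ is positive. There is exactly one quasi-ergodic measure if and only if there is exactly one QSD.

By the Arzelà–Ascoli theorem, (H1) makes $P$ compact. So Theorem 4 covers the setting of [4] with (H2) removed.

**Corollary 5.** Under (H1) and (H2) alone, there is a unique quasi-ergodic measure $\eta$. Moreover, $\mathbb E_x^n|L_nf-\eta(f)|\to0$ for every $x\notin Z$ and every bounded $f$.

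The main novelties are the necessity in Theorem 1, its sufficiency for unbounded slowly varying sequences, and Theorem 3. Sufficiency in the bounded case is essentially the theorem of [2]. Theorem 4 adds to the spectral picture of [12] a complete list of the quasi-ergodic measures.

Section 2 uses the Donsker–Varadhan test functions $\log(v/Pv)$; see [6] for links between that variational theory and quasi-ergodicity. Section 3 uses the regeneration construction of Athreya–Ney and Nummelin [9].

## 2. Necessity of (A) and (B)

Consider the following weak form of (A).

- **(A₀)** For every $A$ with $\eta(A)>0$, we have $G(x,A)>0$ for $\eta$-a.e. $x$.

**Lemma 6.** A quasi-ergodic measure satisfies (A₀). It satisfies (A) if the exceptional set in (1) does not depend on $f$. If $P$ has densities, then (A₀) implies (A).

*Proof.* If $G(x,A)=0$, then $\mathbb E_x^n[L_n1_A]\le1/n$. This gives the first two claims.

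Now assume (A₀) and $P^k(x,\cdot)\ll\rho$ for all $x$. Let $\eta(A)>0$. Applying (A₀) $k$ times shows that, for $\eta$-a.e. $x$, we have $P^n(x,A)>0$ for some $n\ge k$. Hence $\eta\ll\rho$.

Apply this to $S=\{d\eta/d\rho>0\}$. For $\eta$-a.e. $x$, some measure $P^n(x,\cdot\cap S)$ is nonzero and absolutely continuous with respect to $\eta$. For such $x$ and *every* $A$ with $\eta(A)>0$, (A₀) gives $P^nG(x,A)>0$. Hence $G(x,A)>0$. ∎

**Proposition 7.** If $\eta$ is quasi-ergodic and satisfies (A), then (B) holds, with $\limsup_n\sigma_n^{1/n}=\lambda$ $\eta$-a.e.

*Proof.* **Step 1: a superharmonic function.** Let $E_1$ be a set of full measure on which $\eta\ll G(x,\cdot)$, and put $E_0=\{G(\cdot,E_1)>0\}$. Then $E_1\subset E_0$, the chain cannot enter $E_0$ from outside, and the restriction of $P$ to $E_0$ is $\eta$-irreducible.

The minorisation theorem for irreducible kernels [9, Theorem 2.1] gives an integer $m_0\ge1$, a probability measure $\nu_*$ on $E_0$, and a function $0\le s_*\le1$ such that

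$$P^{m_0}(x,\cdot)\ge s_*(x)\nu_*\quad(x\in E),\qquad Gs_*>0\ \text{ on }E_0.$$

Put $a_n=\nu_*P^ns_*$. Some $a_n$ is positive, and $a_{n+m_0+k}\ge a_na_k$. So $\lambda:=\limsup a_n^{1/n}$ lies in $(0,1]$. Since $\sigma_{k+m_0+n}\ge a_nP^ks_*$,

$$\limsup_n\sigma_n(x)^{1/n}\ge\lambda\qquad(x\in E_0). \tag{2}$$

For $0<z<1/\lambda$, put $h_z=\sum_nz^nP^ns_*/\sum_nz^na_n$. Then $zPh_z\le h_z$ and $\nu_*(h_z)=1$. Consequently $h_z\ge z^{m_0}P^{m_0}h_z\ge z^{m_0}s_*$.

Let $h=\liminf h_z$ along a sequence $z\uparrow1/\lambda$. Then $h\ge s_*$, and Fatou's lemma gives $Ph\le\lambda h$ and $\nu_*(h)\le1$. Thus $h>0$ on $E_0$. Also $h(x)<\infty$ for some $x\in E_0$. For this $x$ we have $Gh(x)<\infty$, so $h<\infty$ $\eta$-a.e.

**Step 2: a variational inequality.** Let $v:E\to[0,\infty]$ satisfy $Pv\le3v$ on $E$ and $0<v<\infty$ $\eta$-a.e. We claim that

$$\limsup_n\frac1n\log\sigma_n(x)\le-\int\log\frac v{Pv}\,d\eta\quad\text{for }\eta\text{-a.e. }x. \tag{3}$$

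For $\varepsilon>0$, define

$$V_\varepsilon=\min\Big\{\log\frac{v+\varepsilon}{Pv+\varepsilon},\ \frac1\varepsilon\Big\}\quad\text{on }\{v<\infty\},$$

and $V_\varepsilon=0$ elsewhere. Then $-\log3\le V_\varepsilon\le1/\varepsilon$, and $e^{V_\varepsilon}P(v+\varepsilon)\le v+\varepsilon$ on $E$. Iterating this inequality and applying Jensen's inequality gives

$$v(x)+\varepsilon\ \ge\ \varepsilon\,\mathbb E_x\big[e^{nL_nV_\varepsilon};\tau>n\big]\ \ge\ \varepsilon\,\sigma_n(x)\exp\big(n\,\mathbb E_x^n[L_nV_\varepsilon]\big).$$

By (1), the left side of (3) is therefore at most $-\eta(V_\varepsilon)$ almost everywhere. Let $\varepsilon\to0$ along a sequence. Fatou's lemma gives (3).

**Step 3: invariance.** By (2) and (3), every such $v$ satisfies

$$\int\log\frac{\lambda v}{Pv}\,d\eta\le0.$$

For $v=h$ the integrand is nonnegative. Hence $Ph=\lambda h$ $\eta$-a.e., and (3) shows that equality holds in (2) $\eta$-a.e.

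Now take $v=h(1+tf)$, where $f$ is bounded and $|t|\|f\|_\infty\le1/2$. We obtain

$$\int\big[\log(1+tf)-\log(1+tQf)\big]\,d\eta\le0,$$

with equality at $t=0$. Since $t$ may have either sign, the derivative at $0$ vanishes. That is, $\eta(f)=\eta(Qf)$. ∎

## 3. The last renewal before time $n$

Throughout this section, assume (A) and (B). "Almost every" refers to $\eta$ unless another measure is named.

### The transformed chain

Start with a set of full measure on which $0<h<\infty$ and $\eta\ll G(x,\cdot)$. Repeatedly remove the points $x$ at which $Q(x,\cdot)$ gives the current set mass less than $1$. By invariance, each step removes a null set. The intersection $H$ of these sets satisfies $\eta(H)=1$ and $Q(x,H)=1$ for $x\in H$.

From $H$, the $P$-chain can move only to $H\cup\{h=0\}$ or be absorbed. It cannot move from $\{h=0\}$ to $\{h>0\}$. Hence, for $x\in H$ and any nonnegative function $F$ of $X_0,\dots,X_k$,

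$$\mathbb E_x[F;\,X_k\in H]=\lambda^kh(x)\,\mathbb Q_x[F/h(X_k)]. \tag{4}$$

In particular, $Q$ is an $\eta$-irreducible Markov kernel on $H$ with invariant probability $\eta$.

We use the following standard facts about such kernels [8, Chapters 5, 9, 10, 13, 17]. After shrinking $H$ to an absorbing set of full measure, $Q$ is positive Harris recurrent and $H$ is partitioned into cyclic classes $H_i$, $i\in\mathbb Z/d\mathbb Z$. Put $\eta_i=\eta(\cdot\mid H_i)$.

- **(Q1)** For $x\in H_i$, we have $\|Q^k(x,\cdot)-\eta_{i+k}\|_{TV}\to0$.
- **(Q2)** For $x\in H$ and bounded $f$, we have $L_nf\to\eta(f)$ $\mathbb Q_x$-a.s.
- **(Q3)** There are $S\subset H_0$ with $\eta(S)>0$ and $\beta\in(0,1]$ with the following property. For every sufficiently large multiple $m$ of $d$, there is a probability measure $\nu$ on $H_0$ such that $Q^m(x,\cdot)\ge s(x)\nu$, where $s=\beta1_S$.

Fact (Q3) is the existence of a small set: a minorisation at one time gives one at every later time. Fix such an $m$, and put $\pi=\eta_0(s)>0$. The labelling of the classes is arbitrary, so it suffices to treat starting points in $H_0$.

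On $H$, define

$$w_n=\frac{\sigma_n}{\lambda^nh}.$$

By (4), $Q^kw_n\le w_{n+k}$. In particular $w_n\ge Q^n(1/h)$, so (Q1) gives $\inf_nw_n(x)>0$ for every $x\in H$.

### Renewals

Since $E$ is countably generated, there is a jointly measurable $\varphi:H_0^2\to[0,1]$ with

$$\varphi(x,y)\,Q^m(x,dy)=s(x)\,\nu(dy).$$

Extend $\varphi$ by zero. Under both $\mathbb P_x$ and $\mathbb Q_x$, let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, independent of the chain. For $j\ge1$, call $jm$ a *renewal time* if $U_j<\varphi(X_{(j-1)m},X_{jm})$.

Let $T_n$ be the last renewal time in $[1,n]$, with $T_n=0$ if there is none. Let $\mathcal F_k$ be generated by $X_0,\dots,X_k$ and the $U_j$ with $jm\le k$. Formula (4) extends to $\mathcal F_k$-measurable $F$.

For $x\in H_0$, put

$$q_k(x)=\frac{\mathbb P_x(T_k=0,\ \tau>k)}{\lambda^kh(x)},\qquad \bar q_k=\nu(q_k),\qquad u_j(x)=Q^{(j-1)m}s(x).$$

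By (Q1), $u_j(x)\to\pi$. From now on write $n=Nm+r$ with $0\le r<m$, and set

$$\Lambda_r(y)=\sum_{0\le i\le y}\bar q_{im+r}.$$

Let $1\le j\le N$, and let $F\ge0$ be a function of $X_0,\dots,X_{(j-1)m}$. The Markov property at time $jm$, formula (4) and the definition of $\varphi$ give

$$\mathbb E_x[F;\ T_n=jm,\ \tau>n]=\lambda^nh(x)\,\bar q_{n-jm}\,\mathbb Q_x\big[F\,s(X_{(j-1)m})\big]. \tag{5}$$

Taking $F=1$ and summing over the values of $T_n$,

$$w_n(x)=q_n(x)+\sum_{j=1}^Nu_j(x)\,\bar q_{n-jm}. \tag{6}$$

In particular, every $\bar q_k$ is finite. Also $\Lambda_r\ge\bar q_r=\nu(w_r)>0$. Summing (5) over $j\ge(1-t)N$ gives, for $t\in(0,1)$,

$$\mathbb P_x^n\big(T_n\ge(1-t)Nm\big)=(\pi+o(1))\,\frac{\Lambda_r(tN)}{w_n(x)}. \tag{7}$$

Finally, let $\nu_j=\mathbb Q_\nu(X_{jm}\in\cdot\,,\ T_{jm}=0)$. Then

$$\nu_j(q_k)\le\bar q_{jm+k},\qquad \eta_0\ll\sum_{j\ge0}\nu_j. \tag{8}$$

The inequality follows from (4) and the Markov property. For the second statement, decomposing at the last renewal gives $\nu Q^{Nm}\ll\sum_j\nu_j$, and $\nu Q^{Nm}\to\eta_0$ by (Q1).

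### Three lemmas

The first lemma says that, after its last renewal, the conditioned chain spends almost no time in a set of large $\eta$-measure.

**Lemma 8.** Suppose $\limsup\sigma_n^{1/n}\le\lambda$ a.e. For each $\varepsilon>0$ there is $\Gamma\subset H$ with $\eta(\Gamma)>1-\varepsilon$ such that

$$M_n:=\#\{k:\ T_n\le k<n,\ X_k\in\Gamma\}$$

satisfies $\mathbb E_x^n[M_n]/n\to0$ for every $x\in H_0$. The set $\Gamma$ does not depend on the labelling of the classes or on $m,s,\nu$.

*Proof.* By Egorov's theorem, choose $\Gamma$ with $\eta(\Gamma)>1-\varepsilon$ on which $h$ is bounded away from $0$, $n^{-1}\log^+w_n\to0$ uniformly, and (Q1) holds uniformly. Then

$$W_n:=\max_{k\le n}\ \sup_\Gamma w_k\le e^{o(n)}.$$

Choose $K_0$ such that $Q^ls\ge\pi/2$ on $\Gamma\cap H_i$ whenever $l\ge K_0$ and $d$ divides $l+i$. Put $K=K_0+2m$.

Given $k$, let $(j-1)m$ be the first multiple of $m$ that is at least $k+K_0$. Under $\mathbb Q_x$, the conditional probability given $\mathcal F_k$ that $jm$ is a renewal time equals $Q^{(j-1)m-k}s(X_k)$. Also $X_k\in H_k$. So, on $\{X_k\in\Gamma\}$, the conditional probability of a renewal in $(k,k+K]$ is at least $\pi/2$.

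Fix integers $a\ge0$ and $b\ge1$. Let $\theta$ be the time of the $b$-th visit to $\Gamma$ in $[a,\infty)$. Let $\Omega_{a,b}$ be the event that $\theta<\infty$ and there is no renewal in $(a,\theta]$. Applying the preceding bound at visits number $1,K+1,2K+1,\dots$ gives

$$\mathbb Q_x(\Omega_{a,b})\le(1-\pi/2)^{\lfloor(b-1)/K\rfloor}.$$

By the Markov property and (4),

$$\mathbb P_x^n(\Omega_{a,b},\ \theta\le n)=\sum_{k\le n}\frac{\mathbb Q_x[w_{n-k}(X_k);\ \Omega_{a,b},\ \theta=k]}{w_n(x)}\le\frac{W_n}{w_n(x)}\,\mathbb Q_x(\Omega_{a,b}).$$

If $M_n\ge b$, the event on the left occurs for some $a\le n$, namely $a=T_n$. Therefore

$$\mathbb P_x^n(M_n\ge b)\le(n+1)\frac{W_n}{w_n(x)}(1-\pi/2)^{\lfloor(b-1)/K\rfloor}.$$

For $b=\lceil\delta n\rceil$ and any $\delta>0$, this tends to $0$. Since $M_n\le n$, the lemma follows. ∎

**Lemma 9.** Fix $r$ and $\alpha\ge0$. Suppose $N\mapsto w_{Nm+r}(x)$ is regularly varying of index $\alpha$ for a.e. $x\in H_0$. Then $w_{Nm+r}(x)\sim\pi\Lambda_r(N)$ for a.e. $x\in H_0$. For these $x$ and all $t\in(0,1)$,

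$$\mathbb P_x^n\big(T_n\ge(1-t)Nm\big)\to t^\alpha\qquad(n=Nm+r,\ N\to\infty). \tag{9}$$

*Proof.* Write $\Lambda=\Lambda_r$, $a_N=w_{Nm+r}(x)$ and $R_N=\sum_{k\le N}q_{km+r}$. Implied constants may depend on $x$. The left side of (7) is at most $1$. Taking $t=1/2$ gives

$$\Lambda(4N)=O(a_{8N})=O(a_N). \tag{10}$$

By (8), $\nu_j(R_N)\le\Lambda(N+j)$. Hence the function

$$\sum_{i\ge1}\frac{R_{2^i}}{i^2\Lambda(2^{i+1})}$$

is $\nu_j$-integrable for every $j$. By (8) again, it is finite a.e. on $H_0$. Monotonicity of $R_N$ and (10) now give, for a.e. $x\in H_0$,

$$R_N(x)=O\big((\log N)^2\Lambda(4N)\big)=o(Na_N).$$

Summing (6), we get

$$\sum_{k\le N}a_k=R_N(x)+\sum_{j=1}^Nu_j(x)\Lambda(N-j).$$

Replacing $u_j(x)$ by $\pi$ changes the last sum by at most $\Lambda(N)\sum_{j\le N}|u_j(x)-\pi|=o(Na_N)$. By Karamata's theorem [1, Proposition 1.5.8], the left side is asymptotic to $Na_N/(1+\alpha)$. Thus

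$$\pi\int_0^N\Lambda(y)\,dy=\pi\sum_{k<N}\Lambda(k)\sim\frac{Na_N}{1+\alpha}.$$

The monotone density theorem [1, Theorem 1.7.2] says that a monotone function whose integral $I(y)$ is regularly varying of index $\gamma>0$ is asymptotic to $\gamma I(y)/y$. It gives $\pi\Lambda(N)\sim a_N$. Then (9) follows from (7). ∎

The link between quasi-ergodicity and slow variation is the following property.

- **(L)** For a.e. $x\in H_0$, $T_n/n\to1$ in $\mathbb P_x^n$-probability.

**Lemma 10.** Assume (L). Then, for a.e. $x\in H_0$, each sequence $N\mapsto w_{Nm+r}(x)$ is slowly varying, and the conclusions of Theorem 1(b) hold.

*Proof.* Take $x$ as in (L) and fix $r$. By (7),

$$w_{Nm+r}(x)\sim\pi\Lambda_r(tN)\quad\text{for every }t\in(0,1).$$

In particular, $\Lambda_r(3N/4)\sim\Lambda_r(N/4)$. As $\Lambda_r$ is monotone, this gives $\Lambda_r(2y)\sim\Lambda_r(y)$, so $\Lambda_r$ is slowly varying. Therefore

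$$w_{Nm+r}(x)\sim\pi\Lambda_r(N)\quad\text{for a.e. }x\in H_0. \tag{11}$$

Fix $t\in(0,1)$ and put $k=m\lceil tN\rceil$. For $A\in\mathcal F_k$, the Markov property and (4) give

$$\mathbb P_x^n(A)\ge\frac{\mathbb Q_x[w_{n-k}(X_k);A]}{w_n(x)}.$$

Hence

$$\mathbb Q_x(A)-\mathbb P_x^n(A)\le\int\Big(1-\frac{w_{n-k}(y)}{w_n(x)}\Big)^+Q^k(x,dy).$$

The integrand is bounded by $1$. By (11) and slow variation, it tends to $0$ for $\eta_0$-a.e. $y$. Since $Q^k(x,\cdot)\to\eta_0$ in total variation, the integral tends to $0$. The bound is uniform in $A$, and $r$ and $t$ are arbitrary. This proves the total variation statement.

Finally, $|L_nf-L_{\lfloor tn\rfloor}f|\le2\|f\|_\infty(1-\lfloor tn\rfloor/n)$. Together with (Q2), this gives

$$\limsup_n\mathbb E_x^n|L_nf-\eta(f)|\le2(1-t)\|f\|_\infty.$$

Let $t\uparrow1$. ∎

## 4. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Lemma 6 gives $1\Rightarrow2$. It also shows that quasi-ergodicity implies statement 2 when $P$ has densities.

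**$2\Rightarrow3$.** Proposition 7 gives (B) and the hypothesis of Lemma 8. With $\Gamma$ as in that lemma,

$$1-\frac{T_n}n\le\frac{M_n}n+L_n1_{E\setminus\Gamma}.$$

By Lemma 8 and (1), $\limsup_n\mathbb E_x^n[1-T_n/n]\le\varepsilon$ for a.e. $x\in H_0$. Letting $\varepsilon\to0$ along a sequence proves (L).

This argument works for every sufficiently large multiple $m$ of $d$. Apply Lemma 10 with both $m$ and $m+d$. For a.e. $x\in H_0$ we obtain

$$w_{n+m}(x)\sim w_n(x)\sim w_{n+m+d}(x),$$

and hence $w_{n+d}(x)\sim w_n(x)$. So $w_{dN}(x)\sim w_{m\lfloor dN/m\rfloor}(x)$ is slowly varying. The same holds in every cyclic class. This proves (C) with $\ell=d$.

**$3\Rightarrow1$, and (b).** Choose $m$ in (Q3) divisible by $\ell$. Lemma 9 with $r=0$ and $\alpha=0$ proves (L) along $n=Nm$.

For general $n=Nm+r$, we have $T_n=T_{Nm}$ and

$$\mathbb P_x^n\le\frac{\sigma_{Nm}(x)}{\sigma_{(N+1)m}(x)}\,\mathbb P_x^{Nm}.$$

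By (C), the ratio tends to $\lambda^{-m}$. So (L) holds along all $n$. Lemma 10, applied in each class, gives (b), and (b) implies statement 1.

**(a).** Condition (C) and monotonicity of $\sigma_n$ give $\lambda=\lim\sigma_n^{1/n}$ a.e. By (b), $Q(x,\cdot)$ is the limit of $\mathbb P_x^n(X_1\in\cdot)$ for a.e. $x$.

Thus, if $h'$ is another choice, the ratio $g=h'/h$ satisfies $g(X_1)=g(X_0)$ $\mathbb Q_\eta$-a.s. By stationarity, $g$ is constant along the path. Applying (Q2) to $\arctan g$ shows that $g$ is a.e. constant. The claim about $\ell=d$ was proved above.

**(c).** If $\eta'$ were carried by $\{h=0\}$, so would be $\eta'G$, contradicting $\eta\ll\eta'G$. Thus $\eta'(h>0)>0$.

By (4) and invariance, the restriction of $\eta G$ to $\{h>0\}$ is absolutely continuous with respect to $\eta$. Since $\eta'\ll\eta G$, the measures $\eta$ and $\eta'$ are not mutually singular. So there is a point $x$ at which (1) holds for both measures and all $f$. Hence $\eta=\eta'$. ∎

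### Proof of Theorem 3

The hypothesis gives $\sigma_n^{1/n}\to\lambda$ a.e., so we may take $\Gamma$ from Lemma 8. Lemma 9 applies to every residue modulo $m$. Hence, for a.e. $x\in H_0$, the law of $T_n/n$ under $\mathbb P_x^n$ converges to that of a variable $Y$ with $\mathbb P(Y\ge1-t)=t^\alpha$. This is the $\mathrm{Beta}(1,\alpha)$ law. In particular, $T_n\to\infty$ in probability.

By (5), whenever the conditioning event has positive probability,

$$\mathbb E_x^n\big[|L_{(j-1)m}f-\eta(f)|\ \big|\ T_n=jm\big]\le\frac{\mathbb Q_x|L_{(j-1)m}f-\eta(f)|}{u_j(x)}.$$

The right side does not depend on $n$, and by (Q2) it tends to $0$ as $j\to\infty$. Thus $L_{T_n}f\to\eta(f)$ in probability.

If $f$ vanishes off $\Gamma$, then

$$\Big|L_nf-\frac{T_n}nL_{T_n}f\Big|\le\|f\|_\infty\frac{M_n}n.$$

Lemma 8 now gives the limit law. Since $L_nf$ is bounded and $\mathbb EY=1/(1+\alpha)$, the means converge as stated. ∎

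## 5. Quasi-stationary distributions

### Proof of Theorem 2

Suppose $\mu$ is a QSD with rate $\lambda$ and $\eta\ll\mu$. Choose $m$ so that (Q3) holds for every cyclic class. Since $\mu(\lambda^{-n}\sigma_n)=1$, Fatou's lemma gives $\liminf_Nw_{Nm}<\infty$ a.e. By (7), $\Lambda_0(\infty)<\infty$.

By (8), $\sum_Nq_{Nm}<\infty$ a.e. on $H_0$. Dominated convergence in (6) then gives

$$w_{Nm}(x)\to\pi\Lambda_0(\infty)\in(0,\infty)\quad\text{for a.e. }x\in H_0.$$

This proves (C). Boundedness of $\lambda^{-n}\sigma_n(x)$ follows because $\sigma_n$ is monotone.

Conversely, suppose $\sup_nw_n(x)<\infty$ for some $x\in H$. Put $\xi=h^{-1}\eta$. Invariance of $\eta$ says that $\xi P$ agrees with $\lambda\xi$ on $H$. So $\xi P\ge\lambda\xi$, and the increasing limit

$$\mu_\eta=\lim_n\lambda^{-n}\xi P^n \tag{12}$$

satisfies $\mu_\eta P=\lambda\mu_\eta$. It agrees with $\xi$ on $H$ and is carried by $H\cup\{h=0\}$. Thus $h\mu_\eta=\eta$.

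Its total mass is $\lim_n\eta(w_n)$. For every $c>0$, (Q1) and $Q^kw_n\le w_{n+k}$ give

$$\eta(w_n\wedge c)=\lim_k\frac1d\sum_{i<d}Q^{k+i}(w_n\wedge c)(x)\le\sup_lw_l(x).$$

So $\mu_\eta$ is finite, and its normalisation is the required QSD. The last assertion of the theorem is proved in Section 6. ∎

### Proof of Theorem 4

Suppose $P^k$ is compact. Its adjoint is compact, so the measures $P^k(x,\cdot)$ form a separable set in total variation. They are therefore dominated by one finite measure, and $P$ has densities.

By Riesz–Schauder theory, for $\lambda>0$ and bounded $f$,

$$\lambda^{-n}P^nf=\sum_{z,j}n^jz^nf_{z,j}+o(1)\quad\text{uniformly on }E, \tag{13}$$

where the sum is finite and $|z|\ge1$.

We use an elementary fact. If such a sum, with coefficients in a normed space, is $o(n)$, then only terms with $|z|=1$ and $j=0$ occur. To see this, divide by the fastest-growing $n^j|z|^n$ present and take Cesàro averages against each phase. The sum is then bounded and Cesàro convergent.

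**The map is well defined.** Let $\mu$ be extreme with rate $\lambda$. Then $P/\lambda$ is a positive, integral-preserving contraction of $L^1(\mu)$. By (13), read in $L^1(\mu)$, its Cesàro averages converge on bounded functions. By density they converge on all of $L^1(\mu)$. Call the limit operator $\Pi$.

For $0\le g\le1$, the formula $\zeta(f)=\mu(g\,\Pi f)$ defines a measure with $\zeta\le\mu$ and $\zeta P=\lambda\zeta$. By extremality, $\zeta$ is a multiple of $\mu$. Thus $\mu(g\,\Pi f)=\mu(f)\mu(g\,\Pi1)$ for all such $g$, which means

$$\Pi f=\mu(f)h,\qquad h:=\Pi1\ge0.$$

This proves existence and uniqueness of $h$. Taking $f=1_A$ shows that $\eta=h\mu$ satisfies (A₀), and hence (A) by Lemma 6.

Since $\mu P\ll\mu$, we can remove countably many null sets to obtain a set of full $\mu$-measure on which $Ph=\lambda h<\infty$ and which the chain leaves only by absorption. Put $h=\infty$ outside it. Then $Ph\le\lambda h$ everywhere, and

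$$\eta(Qf)=\lambda^{-1}\mu\big(P(hf)\big)=\eta(f). \tag{14}$$

So (B) holds. Theorem 2 gives (C), and Theorem 1 shows that $\eta$ is quasi-ergodic.

**Injectivity.** We have $\mu\ge h^{-1}\eta$, so $\mu\ge\mu_\eta$ by (12). By extremality, $\mu$ is the normalisation of $\mu_\eta$. By Theorem 1(a), this normalisation depends only on $\eta$.

**Surjectivity.** Let $\eta$ be quasi-ergodic. By Theorem 1 it satisfies (A), (B) and (C), so $\lambda^{-n}\sigma_n(x)=o(n)$ a.e. By (13), this sequence is bounded. Hence $\mu_\eta$ is finite. Rescale $h$ so that $\mu_\eta$ is a probability measure. Then $h\mu_\eta=\eta$, and $Ph=\lambda h$ $\mu_\eta$-a.e.

Suppose $\mu_\eta=(\mu_1+\mu_2)/2$ for QSDs $\mu_i$ of rate $\lambda$. As in (14), the measure $h\mu_i\le2\eta$ is $Q$-invariant. By (Q1), $h\mu_i=c_i\eta$, and $c_1+c_2=2$. By (12), $\mu_i\ge c_i\mu_\eta$, so $c_i\le1$. Hence $c_i=1$ and $\mu_i=\mu_\eta$. Thus $\mu_\eta$ is extreme.

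**Existence and uniqueness.** Let $\varrho$ be the spectral radius of $P$. The rate of any QSD is at most $\varrho$.

The action of $P^k$ on finite signed measures is positive and compact, with spectral radius $\varrho^k$. If $\varrho>0$, the Krein–Rutman theorem gives a nonzero $\zeta\ge0$ with $\zeta P^k=\varrho^k\zeta$. Normalising $\sum_{j<k}\varrho^{-j}\zeta P^j$ gives a QSD.

The QSDs of any given rate form a compact convex subset of a finite-dimensional eigenspace. This set is the convex hull of its extreme points. The remaining assertions follow from the bijection. ∎

### Proof of Corollary 5

Under (H1) and (H2), the following are proved in [4]:

- There is a unique QSD $\mu$, with rate $\lambda>0$, and its support contains $E\setminus Z$.
- There is a continuous $h\ge0$ with $Ph=\lambda h$ and $\{h>0\}=E\setminus Z$.
- $\|P^n\|=O(\lambda^n)$.

By Theorem 4, $\eta=h\mu/\mu(h)$ is the unique quasi-ergodic measure. Theorem 1(b) applies to it.

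Fix $x\notin Z$. If $\eta(A)=0$, then $P(h1_A)$ is continuous by (H1) and has zero $\mu$-integral. It therefore vanishes at $x$. So the restriction of $P(x,\cdot)$ to $E\setminus Z$ is absolutely continuous with respect to $\eta$.

Put $e_n(y)=\mathbb E_y^n|L_nf-\eta(f)|$, with $e_n(y)=0$ if $\sigma_n(y)=0$. Then $e_n\to0$ both $\eta$-a.e. and on $Z$, hence $P(x,\cdot)$-a.e. The Markov property gives

$$e_n(x)\le\frac{2\|f\|_\infty}n+\int\frac{\sigma_{n-1}(y)}{\sigma_n(x)}\,e_{n-1}(y)\,P(x,dy).$$

The ratio is bounded uniformly in $y$ and $n$, because $\sigma_n(x)\ge\lambda^nh(x)/\|h\|_\infty$. Dominated convergence gives $e_n(x)\to0$. ∎

## 6. Examples

### A quasi-ergodic measure without a QSD

Let $E=\mathbb N_0$ and $\alpha\ge0$. Put $c_k=(k+1)^{\alpha-1}$ and $\lambda=2^{-\alpha-1}$. Let the only transitions be

$$P(k,k+1)=\lambda\frac{c_{k+1}}{c_k},\qquad P(k,0)=\lambda\frac{2^{-k-1}}{c_k}.$$

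The row sums are at most $\lambda(2^\alpha+\tfrac12)<1$. The chain is irreducible and aperiodic.

The function $h(k)=2^{-k}/c_k$ satisfies $Ph=\lambda h$, and $Q(k,k+1)=Q(k,0)=\frac12$. So (A) and (B) hold with $\eta(k)=2^{-k-1}$. Moreover,

$$w_n(k)=Q^n(1/h)(k)=\frac12\sum_{j<n}c_j+2^kc_{k+n}.$$

There is no QSD. Indeed, suppose $\mu P=\theta\mu$ with $\theta>0$, and put $z=\lambda/\theta$. The equations at the states $k\ge1$ give $\mu(k)=\mu(0)z^kc_k$. The equation at $0$ then gives $\sum_{k\ge0}(z/2)^{k+1}=1$, so $z=1$. But $\sum_kc_k=\infty$.

- If $\alpha=0$, then $w_n(k)\sim\frac12\log n$. By Theorem 1, $\eta$ is the unique quasi-ergodic measure. This completes the proof of Theorem 2.
- If $\alpha>0$, then $w_n(k)\sim n^\alpha/(2\alpha)$. For small $\varepsilon$, the set $\Gamma$ of Theorem 3 contains any given state $k$. So $\mathbb E_x^n[L_n1_{\{k\}}]\to\eta(k)/(1+\alpha)$ for all $x$ and $k$, and there is no quasi-ergodic measure.

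The kernel $Q$ is uniformly ergodic and is the same for all $\alpha$. Thus no condition on $Q$ alone can replace (C).

### The role of (A)

Without densities, a quasi-ergodic measure whose exceptional set depends on $f$ can fall outside the criterion. Let $\Theta$ be the shift on $\{0,1\}^{\mathbb N_0}$, and let $P(x,\cdot)=2^{-x_0}\delta_{\Theta x}$. The fair Bernoulli measure is quasi-ergodic by Birkhoff's theorem. It violates (A), and it violates (C) for every $\lambda$ by the law of the iterated logarithm. So (A) cannot be dropped from statement 2 of Theorem 1.

## References

1. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
2. L. A. Breyer, G. O. Roberts, A quasi-ergodic theorem for evanescent processes, *Stochastic Process. Appl.* 84 (1999), 177–186.
3. M. M. Castro, V. P. H. Goverse, J. S. W. Lamb, M. Rasmussen, On the quasi-ergodicity of absorbing Markov chains with unbounded transition densities, including random logistic maps with escape, *Ergodic Theory Dynam. Systems* 44 (2024); arXiv:2209.01281.
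4. M. M. Castro, J. S. W. Lamb, G. Olicón-Méndez, M. Rasmussen, Existence and uniqueness of quasi-stationary and quasi-ergodic measures for absorbing Markov chains: a Banach lattice approach, *Stochastic Process. Appl.* 173 (2024).
5. N. Champagnat, D. Villemonais, Quasi-limiting estimates for periodic absorbed Markov chains, arXiv:2211.02706.
6. J. Chen, S. Jian, H. Li, Representations for the decay parameter of Markov chains, *Bernoulli* 23 (2017), 2058–2082.
7. F. Colonius, M. Rasmussen, Quasi-ergodic limits for finite absorbing Markov chains, *Linear Algebra Appl.* 609 (2021), 253–288.
8. S. P. Meyn, R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer, 1993.
9. E. Nummelin, *General Irreducible Markov Chains and Non-negative Operators*, Cambridge University Press, 1984.
10. E. Seneta, D. Vere-Jones, On quasi-stationary distributions in discrete-time Markov chains with a denumerable infinity of states, *J. Appl. Probab.* 3 (1966), 403–434.
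11. R. L. Tweedie, Quasi-stationary distributions for Markov chains on a general state space, *J. Appl. Probab.* 11 (1974), 726–741.
12. D. Villemonais, Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory, arXiv:2510.19573.
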